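\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\HH}{{\mathbb H}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Local maxima of the systole: a short proof]{A short proof of the Fortier Bourque--Rafi theorem on local maxima of the systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fortier Bourque and Rafi attached a closed hyperbolic surface to each regular signed graph and showed that it locally maximizes the systole when the girth is large. We give a short, elementary proof, for the same surfaces and with the same constants. The systoles are found by one length estimate in a ribbon surface, and local maximality follows by differentiating three trigonometric relations. We also reprove the super-exponential lower bound on the number of local maxima without automorphisms.
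\end{abstract}

\maketitle

\section{Introduction}

For a closed hyperbolic surface $X$, let $\sys(X)$ be the least length of a closed geodesic. The geodesics of that length are the \emph{systoles} of $X$. The function $\sys$ has a maximum on each moduli space $\M_g$ \cite{Mumford}, attained in genus $2$ by the Bolza surface \cite{Jenni}. Schmutz Schaller \cite{Schmutz} began the study of its local maxima and gave highly symmetric examples. Fortier Bourque and Rafi \cite{FBR} later constructed local maxima at arbitrarily large heights. Their surfaces $X(\Gamma)$ are indexed by \emph{signed graphs} $\Gamma$, which we recall in subsection~\ref{sub:graphs}. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{introthm}[Fortier Bourque--Rafi]\label{thmA}
For each $n\geq1$ there are numbers $L_n,w_n>0$ with the following property. If $\Gamma$ is a finite, connected, $n$-regular signed graph with $E$ edges and girth at least $w_n$, then $X(\Gamma)$ is a strict local maximum of $\sys$ on $\M_{E+1}$, and $\sys(X(\Gamma))=L_n$. Moreover,
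\[
L_n=4n\log(1+\sqrt2)-2\log2+o(1)\quad\text{as }n\to\infty.
\]
\end{introthm}

The numbers $L_n$ and $w_n$ are exactly those of \cite{FBR}. We also give a new proof that $X(\Gamma)$ determines $\Gamma$ (Theorem~\ref{thm:isom}). The second theorem of \cite{FBR} then follows from the enumeration of regular graphs. We state it with an explicit constant.

\begin{introthm}[Fortier Bourque--Rafi]\label{thmB}
Fix $n\geq3$. For all sufficiently large $g$ such that $n$ divides $2(g-1)$, the function $\sys$ has at least
\[
(g/21)^{\left(1-\frac2n\right)g}
\]
local maxima in $\M_g$ with systole $L_n$ and no orientation-preserving isometry other than the identity.
\end{introthm}

\subsection*{What is borrowed?}

The surfaces, the curves that turn out to be their systoles, and the equation defining $L_n$ all come from \cite{FBR}. So do three ideas used below: recording a geodesic as a walk in $\Gamma$ and looking for two backtracks (see also \cite{FB}), summing the length variations over two families of systoles to get opposite signs, and the method of counting.

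To our knowledge, \cite{FBR} contains the only earlier proof of Theorem~\ref{thmA}. The later constructions from reflection tilings in \cite{FB,IM,Mathieu} have a different goal, namely small filling sets of systoles. Our comparisons refer to the arXiv version of \cite{FBR}, and none of our proofs relies on a result from that paper.

\subsection*{Proof outline}

We keep the usual three steps \cite{Schmutz}. In Bavard's terminology \cite{Bavard}, the last two amount to perfection and eutaxy.
\begin{enumerate}
\item Find the systoles.
\item Show that a tangent vector to Teichm\"uller space along which all systoles have stationary length is zero.
\item Show that if no systole gets shorter to first order, then all are stationary.
\end{enumerate}

In \cite{FBR}, step (1) passes through curves in a ring, arcs in a ring, and curves in an infinite tree of rings, with the Bolza surface treated separately. We work instead in the quotient of $X(\Gamma)$ by a reflection. This quotient is a thickened $4$-valent graph. A loop in the graph splits into straight runs, and one formula bounds the length contributed by each run.

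For step (2), \cite{FBR} uses the cosine formula for twists, estimates on the angles between systoles, Gershgorin's theorem and Wolpert's twist--length duality. For step (3) it builds a special basis of the tangent space. We need none of these. We cut the surface into congruent right-angled hexagons and follow their sides and angles under a deformation. The relevant systoles are homotopic to loops with only two corners, so their lengths are explicit functions of these quantities. Both steps then follow from the three linear relations in Lemma~\ref{lem:var}. No numerical computation is involved.

\subsection*{Organization}

Section~\ref{sec:surfaces} describes the surfaces and carries out step (1). Steps (2) and (3) occupy Sections~\ref{sec:perfect} and~\ref{sec:eutactic}, which complete the proof of Theorem~\ref{thmA}. Section~\ref{sec:isom} recovers $\Gamma$ from $X(\Gamma)$, and Section~\ref{sec:count} proves Theorem~\ref{thmB}.

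\section{The surfaces and their systoles}\label{sec:surfaces}

\subsection{Four formulas}

We use the following facts of plane hyperbolic geometry (see \cite[Chapter 2]{Buser} for the first three).

In a right-angled pentagon, two adjacent sides $x,y$ and the side $z$ that touches neither of them satisfy
\begin{equation}\label{eq:pent}
\cosh z=\sinh x\sinh y.
\end{equation}
The pentagon exists whenever the right-hand side exceeds $1$.

Suppose two lines pass through the ends of a segment of length $x$, with interior angles $\theta,\theta'$ on one side of it. The distance $d$ between them satisfies
\begin{equation}\label{eq:lines}
\cosh d=\sin\theta\sin\theta'\cosh x-\cos\theta\cos\theta'
\end{equation}
whenever the right-hand side exceeds $1$.

A glide reflection of translation length $x$ moves a point at distance $h$ from its axis by a distance $d$, where, by the formula for right triangles,
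\begin{equation}\label{eq:glide}
\cosh(d/2)=\cosh h\cosh(x/2).
\end{equation}

Finally, consider a loop on a closed oriented hyperbolic surface made of two geodesic segments of lengths $x,y$, with angles $\theta,\theta'\in(0,2\pi)$ measured on the same side. If the right-hand side below exceeds $1$, then the loop is homotopic to a closed geodesic whose length $\ell$ satisfies
\begin{equation}\label{eq:bigon}
\cosh\frac\ell2=\sin\frac\theta2\sin\frac{\theta'}2\cosh\frac{x+y}2-\cos\frac\theta2\cos\frac{\theta'}2\cosh\frac{x-y}2.
\end{equation}
Indeed, this is half the trace of the holonomy $M(x,\theta)M(y,\theta')$, where
\[
M(x,\theta)=\begin{pmatrix}\exp(x/2)&0\\0&\exp(-x/2)\end{pmatrix}
\begin{pmatrix}\sin(\theta/2)&\cos(\theta/2)\\-\cos(\theta/2)&\sin(\theta/2)\end{pmatrix}
\]
advances a frame by $x$ and then turns it by $\pi-\theta$.

\subsection{The constants}

Fix $n\geq1$. For $t>0$, define $u,\sigma>0$ by
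\begin{equation}\label{eq:u}
\sinh u=\coth t,\qquad \cosh\sigma=\sinh^2u=1+\frac1{\sinh^2t}.
\end{equation}
As $t$ increases from $0$ to $\infty$, the quantity $\sinh(nu)\tanh(nu)$ decreases from $\infty$, so it equals $\cosh t$ for exactly one $t$. We fix this value of $t$ and define $L=L_n$ and $w_n$ by
\begin{equation}\label{eq:L}
\cosh(L/2)=\cosh t\cosh(nu)=\sinh^2(nu),\qquad w_n=L/\sigma.
\end{equation}

\begin{lem}\label{lem:const}
We have $L<4nu$. If $n=1$ then $L=4t$. If $n\geq2$ then $L<4t$ and $\sinh^2t>3n$. As $n\to\infty$, we have $L=4n\log(1+\sqrt2)-2\log2+o(1)$.
\end{lem}

\begin{proof}
Put $s=\sinh^2(nu)=\cosh(L/2)$. The first claim holds because $s<\cosh(2nu)$. By \eqref{eq:L},
\[
\cosh^2t=\frac{s^2}{s+1}>s-1.
\]
If $n=1$, then $s=\coth^2t$, so $\cosh^2t$ also equals $s/(s-1)$. Hence $s(s-1)=s+1$ and $\cosh 2t=(s+1)/(s-1)=s$.

If $n\geq2$, then $\sinh(nu)\geq\frac n2\sinh2u>\sqrt2\,n$, so $s>2n^2$. It follows that $\sinh^2t>2n^2-2\geq3n$ and $\cosh2t>2s-3>s$. Also $\sinh^2u=1+O(n^{-2})$ by \eqref{eq:u}, so $nu=n\log(1+\sqrt2)+o(1)$. Since \eqref{eq:L} gives $L=4nu-2\log2+o(1)$, the last claim follows.
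\end{proof}

\subsection{The octagon}

By \eqref{eq:pent} and \eqref{eq:u}, there is a right-angled pentagon with consecutive sides $u,u,t,\sigma,t$. Four copies, placed around the corner between the sides of length $u$, form a right-angled octagon with sides alternately $2t$ and $\sigma$ (Figure~\ref{fig}). We call the sides of length $2t$ \emph{walls}. The two \emph{axes} join the midpoints of opposite walls, and the two \emph{diagonals} join the midpoints of opposite sides of length $\sigma$.

The axes and diagonals cut the octagon into eight copies of a quadrilateral $Q$ with three right angles and one angle $\pi/4$. For each pair of opposite sides of $Q$, the common perpendicular is another side of $Q$.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\fill[gray!25] (0,0)--(1.5,0)--(1.5,-0.9)--(1.2,-1.2)--cycle;
\draw (1.5,-0.9)--(1.5,0.9)--(0.9,1.5)--(-0.9,1.5)--(-1.5,0.9)--(-1.5,-0.9)--(-0.9,-1.5)--(0.9,-1.5)--cycle;
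\draw[very thick] (-1.5,0)--(1.5,0) (0,-1.5)--(0,1.5);
\draw[dashed] (-1.2,1.2)--(1.2,-1.2);
\node at (1.05,-0.45) {$Q$};
\node at (0.8,0.2) {$u$}; \node at (0.2,0.8) {$u$};
\node at (1.7,0.45) {$t$}; \node at (0.45,1.7) {$t$};
\node at (1.37,1.37) {$\sigma$};
\begin{scope}[xshift=6cm]
\draw (-1.3,0.8)--(-1.3,-0.8) (1.3,0.8)--(1.3,-0.8);
\draw[very thick] (-1.3,0.8)--(0,1.5)--(1.3,0.8) (-1.3,-0.8)--(0,-1.5)--(1.3,-0.8);
\draw[dotted] (-1.3,0)--(1.3,0);
\node at (0,1.75) {$q$}; \node at (0,-1.78) {$q'$};
\node at (0,1.15) {$\theta$}; \node at (0,-1.12) {$\theta'$};
\node at (-1.68,0) {$2t_1$}; \node at (1.68,0) {$2t_2$};
\node at (-0.85,1.38) {$u_1$}; \node at (0.85,1.38) {$u_2$};
\node at (-0.85,-1.42) {$u_1'$}; \node at (0.85,-1.42) {$u_2'$};
\end{scope}
\end{tikzpicture}
\caption{Left: the octagon, with its axes (thick) and one diagonal (dashed). Right: a hexagon from Section~\ref{sec:perfect}, with the seam dotted.}\label{fig}
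\end{figure}

\subsection{From a signed graph to a surface}\label{sub:graphs}

Let $\Gamma$ be a finite, connected, $n$-regular graph with $E$ edges. We assume that $\Gamma$ is simple, which is automatic in Theorem~\ref{thmA} since $w_n>2$ for $n\geq2$. For $n=1$ the graph is a single edge, and its girth is infinite.

We say that $\Gamma$ is \emph{signed} if the edges at each vertex are cyclically ordered, each ordered pair (edge, successor) carries a sign, and the $n$ signs at each vertex have negative product. Using ordered pairs lets us treat $n=1,2$ with the other cases; for $n=2$ it encodes the ribbon graphs used in \cite{FBR}.

For each edge $\eps=ij$, take an octagon $O_\eps$, label its axes $i$ and $j$, and orient them. If $\eps'$ succeeds $\eps$ at $i$, glue the wall where the $i$-axis of $O_\eps$ ends to the wall where the $i$-axis of $O_{\eps'}$ begins. Make the two remaining axes point to the same side if the sign of $(\eps,\eps')$ is positive, and to opposite sides otherwise. This gives a compact hyperbolic surface $Y$ with geodesic boundary.

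The $i$-axes form a closed geodesic of length $2nu$, the \emph{core} of $i$. It is one-sided because of the sign condition. The union of the cores is a $4$-valent graph $G$ with edges of length $2u$. Its complement in $Y$ is a collar of $\partial Y$, so $Y$ deformation retracts onto $G$.

Let $\widehat Y\to Y$ be the orientation double cover. The surface $X=X(\Gamma)$ is obtained from $\widehat Y$ by identifying the two preimages of each point of $\partial Y$. It is closed, connected and oriented. It consists of $2E$ octagons of area $2\pi$, so its genus is $E+1$. The deck involution induces a reflection $\rho$ of $X$ with quotient $Y$, whose fixed curves are the \emph{seams}. The preimage of $O_\eps$ in $X$ is what \cite{FBR} calls a cross, and the crosses are glued as they are there.

Reversing all the $i$-axes does not change $Y$. It reverses the cyclic order at $i$ and, for each edge $ij$, changes the signs just before and just after that edge at $j$. This operation is the \emph{flip} at $i$. Two signed graphs are \emph{isomorphic} if a graph isomorphism matches their orders and signs after some flips.

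The universal cover $\widetilde Y$ is a convex subset of $\HH$, and $G$ lifts to a tree $\widetilde G$ in it.

\begin{lem}\label{lem:fold}
A path from $\partial Y$ to $G$ has length at least $t$, with equality only for half of a wall. A geodesic segment joining two boundary lines of $\widetilde Y$ has length at least $2t$, with equality only for a wall.
\end{lem}

\begin{proof}
The surface $Y$ is tiled by copies of $Q$, with neighbors being mirror images. Identifying each tile with $Q$ gives a map $Y\to Q$ that preserves the lengths of paths. It sends $\partial Y$ and $G$ to two opposite sides whose common perpendicular is the side of length $t$. This proves the first claim. The second follows because $\widetilde G$ separates any two boundary lines.
\end{proof}

\subsection{The curves}\label{sub:curves}

The core of $i$ lifts to a simple closed geodesic $e_i\subset X$ of length $4nu$. The map $\rho$ slides $e_i$ halfway along itself and exchanges its two sides. The preimage of a wall is a closed geodesic of length $4t$, called an \emph{$f$-curve}. It meets one of the $e_i$, which cuts it into two arcs of length $2t$. We call these arcs \emph{ribs}. Each $e_i$ has $2n$ ribs, and $\rho$ exchanges the two ends of each rib.

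Form a loop from a rib of $e_i$ and either of the two halves of $e_i$ between its ends. The rib meets $e_i$ from opposite sides, so the loop has angles $\pi/2$ and $3\pi/2$. The homotopic geodesic is an \emph{$a$-curve}. (These are the $a$- and $b$-curves of \cite{FBR}.) By \eqref{eq:bigon}, its length $a$ satisfies $\cosh(a/2)=\cosh t\cosh(nu)$, so $a=L$.

If $ij$ is an edge, then $e_i$ and $e_j$ bisect each other at the centers $q$ and $q'=\rho(q)$ of the two octagons over $O_{ij}$. Choose orientations, and go from $q$ to $q'$ along $e_i$ and then back to $q$ along $e_j$. Since $\rho$ preserves the orientations of $e_i$ and $e_j$ and reverses that of $X$, the two crossings have opposite signs. The loop turns from $e_i$ to $e_j$ at one crossing and from $e_j$ to $e_i$ at the other, so both turns are in the same direction. The homotopic geodesic is a \emph{$c$-curve}. By \eqref{eq:bigon} with $\theta=\theta'=\pi/2$, its length $c$ satisfies $\cosh(c/2)=\sinh^2(nu)$, so $c=L$.

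\subsection{No curve is shorter}

\begin{thm}\label{thm:sys}
If $\Gamma$ has girth at least $w_n$, then $\sys(X)=L$. If $n\geq2$ and the girth exceeds $w_n$, then the systoles are exactly the $a$- and $c$-curves.
\end{thm}

\begin{proof}
Let $\gamma\subset X$ be a closed geodesic of length $\ell$. If it crosses the seams at least twice, then $\ell\geq4t\geq L$ by Lemmas~\ref{lem:fold} and~\ref{lem:const}, and $\ell>L$ if $n\geq2$.

Assume now that $\gamma$ crosses the seams at most once. Its projection $\bar\gamma$ to $Y$ is a geodesic loop with at most one corner, so it is essential. It reverses orientation if and only if $\gamma$ crosses the seams. Let $\omega$ be the cyclically reduced edge path in $G$ freely homotopic to $\bar\gamma$. At each vertex, $\omega$ either goes straight or turns by a right angle.

\smallskip
\emph{Case 1: $\omega$ never turns.} Then $\omega$ winds $k\geq1$ times around a core. If $k\geq2$, then $\ell\geq4nu>L$. If $k=1$, then $\bar\gamma$ reverses orientation, so it has a corner on $\partial Y$. It lifts to a segment joining a point $p\in\partial\widetilde Y$ to its image under a glide reflection by $2nu$ along a line of $\widetilde G$. The distance $h$ from $p$ to this line is at least $t$ by Lemma~\ref{lem:fold}. Thus \eqref{eq:glide} gives
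\[
\cosh(\ell/2)=\cosh h\cosh(nu)\geq\cosh(L/2).
\]
If equality holds, then the perpendicular from $p$ to the line is half of a wall. So $\gamma$ is homotopic to a rib followed by half of some $e_i$, and is an $a$-curve.

\smallskip
\emph{Case 2: $\omega$ turns $m\geq1$ times.} The turns divide $\omega$ into $m$ straight \emph{runs}. Lift $\omega$ to a bi-infinite path $\widetilde\omega$ in $\widetilde G$. In each octagon where $\widetilde\omega$ turns, draw the diagonal that bisects the corner. It cuts $\widetilde Y$ in two and separates the past of $\widetilde\omega$ from its future. These diagonals are disjoint, and the lift of $\bar\gamma$ that follows $\widetilde\omega$ must cross them in order. Therefore $\ell$ is at least the sum, over one period, of the distances between consecutive diagonals.

A run of $k$ edges has length $2ku$, and the diagonals at its ends meet it at angles $\pi/4$ or $3\pi/4$. By \eqref{eq:lines}, the distance $d$ between them satisfies
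\[
\cosh d\geq\tfrac12\big(\cosh(2ku)-1\big)=\sinh^2(ku).
\]
So every run contributes at least $\sigma$, a run of $n$ edges contributes at least $L/2$, and a longer run contributes more than $L/2$.

Each run follows the core of a vertex of $\Gamma$, and each turn passes to the core of an adjacent vertex. This defines a closed walk of length $m$ in $\Gamma$. If $m$ is at least the girth, then $\ell\geq m\sigma\geq L$, and $\ell>L$ if the girth exceeds $w_n$. Otherwise, the edges of the walk form a tree, which has at least two leaves. A run at a leaf starts and ends in the same octagon of $Y$, so it has at least $n$ edges. Hence $\ell\geq L/2+L/2=L$.

Equality in this last estimate forces $\omega$ to consist of exactly two runs, each going once around a core. Then $\omega$ preserves orientation, so $\gamma$ does not cross the seams and is homotopic to a lift of $\omega$ to $\widehat Y$. That is, $\gamma$ is a $c$-curve.
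\end{proof}

\section{The systoles detect every deformation}\label{sec:perfect}

\subsection{Hexagons}

The curves $e_i$ and the ribs cut $X$ into congruent right-angled hexagons, four for each edge $ij$ of $\Gamma$. Each hexagon is the union of two pentagons exchanged by $\rho$ (Figure~\ref{fig}). Two of its vertices are the crossing points $q,q'$ of $e_i$ and $e_j$. Two of its sides are ribs, one of $e_i$ and one of $e_j$. We call the other four sides \emph{legs}. The curve $e_i$ borders $4n$ hexagons, whose legs cover it twice, once from each side.

On any surface near $X$ in the Teichm\"uller space $\T_g$, where $g=E+1$, realize each $e_i$ as a closed geodesic and each rib as the homotopic geodesic arc perpendicular to $e_i$ at both ends. These still cut the surface into hexagons, although two ribs on opposite sides of $e_i$ need no longer share an endpoint. In a given hexagon, let $2t_1,2t_2$ be the lengths of the ribs, in either order. Let $u_k,u_k'$ be the lengths of the legs joining the $k$-th rib to $q,q'$, and let $\theta,\theta'$ be the angles at $q,q'$. The other four angles remain right. All these quantities are determined by finitely many axes of the holonomy group, so they are smooth functions near $X$.

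Fix a tangent vector $\xi$ to $\T_g$ at $X$, and write a dot for the derivative along $\xi$. We use the same letter for a curve or arc and for its length, except that a rib $r$ has length $2t_r$. The letters $t,u$ without subscripts remain the constants of Section~\ref{sec:surfaces}.

\subsection{Three linear relations}

The ends of a rib $r$ of $e_i$ cut $e_i$ into two arcs $z_\pm$, which give two $a$-curves $a_\pm$. For an edge $ij$, the points $q,q'$ cut $e_i$ into arcs $x_\pm$ and $e_j$ into arcs $y_\pm$. For signs $\alpha,\beta$, let $c_{\alpha\beta}$ be the $c$-curve homotopic to $x_\alpha\cup y_\beta$. Given a hexagon of this edge, we choose the labels so that its corner at $q$ lies between $x_+$ and $y_+$. Put
\[
\mu=\tanh(nu)\coth t.
\]

\begin{lem}\label{lem:var}
There are constants $\kappa_1,\kappa_2,\kappa_3>0$ and $\kappa_4\in\mathbb R$, depending only on $n$, such that for every rib and every hexagon,
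\begin{align}
\dot a_\pm&=\kappa_1\,(2\dot t_r+\mu\dot z_\pm),\label{eq:A}\\
\dot c_{\alpha\beta}&=\kappa_2\,(\dot x_\alpha+\dot y_\beta)+\alpha\beta\,\kappa_3\,(\dot\theta+\dot\theta'),\label{eq:C}\\
\dot t_2&=\sinh^2u\;\dot t_1+\tfrac12\cosh u\,(\dot u_1+\dot u_1')+\kappa_4\,(\dot\theta+\dot\theta').\label{eq:H}
\end{align}
\end{lem}

\begin{proof}
The rib stays perpendicular to $e_i$, so \eqref{eq:bigon} gives $\cosh(a_\pm/2)=\cosh t_r\cosh(z_\pm/2)$ near $X$. Taking logarithmic derivatives yields \eqref{eq:A}.

The map $\rho$ exchanges $x_+$ with $x_-$ and $y_+$ with $y_-$. So the corner of the hexagon at $q'$ lies between $x_-$ and $y_-$. Since vertical angles are equal, the loop $x_\alpha\cup y_\beta$ has angles $\theta,\theta'$ if $\alpha=\beta$, and $\pi-\theta,\pi-\theta'$ otherwise. At $x=y=2nu$ and $\theta=\theta'=\pi/2$, the right-hand side of \eqref{eq:bigon} has partial derivative $\frac14\sinh(2nu)$ in each length and $\frac14(\cosh(2nu)+1)$ in each angle. This gives \eqref{eq:C}.

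The five numbers $t_1,u_1,u_1',\theta,\theta'$ determine the two lines carrying the legs $u_2,u_2'$, and $2t_2$ is the distance between these lines. So $t_2$ is a smooth function of the five numbers, unchanged when $(u_1,\theta)$ and $(u_1',\theta')$ are exchanged. At $X$, its partial derivatives in $u_1$ and $u_1'$ therefore agree, as do those in $\theta$ and $\theta'$. When $u_1=u_1'$ and $\theta=\theta'=\pi/2$, the hexagon is the double of a right-angled pentagon, and $\cosh t_2=\sinh t_1\sinh u_1$ by \eqref{eq:pent}. Differentiating this identity and using $\coth t=\sinh u$ gives the first two coefficients in \eqref{eq:H}.
\end{proof}

\subsection{Solving the relations}

\begin{prop}\label{prop:perfect}
If $\dot\gamma=0$ for every $a$- and $c$-curve $\gamma$, then $\xi=0$.
\end{prop}

\begin{proof}
Since $z_++z_-=e_i$, equation \eqref{eq:A} gives, for every rib $r$ of $e_i$,
\begin{equation}\label{eq:fromA}
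\dot z_\pm=\dot e_i/2,\qquad \dot t_r=-\mu\dot e_i/4.
\end{equation}
Multiply \eqref{eq:C} by $1$, by $\alpha$ or by $\alpha\beta$, and sum over the four choices of signs. For every hexagon of the edge $ij$, we get
\begin{equation}\label{eq:fromC}
\dot e_i+\dot e_j=0,\qquad \dot x_\pm=\dot e_i/2,\qquad \dot\theta+\dot\theta'=0.
\end{equation}

Fix $i$, and take a hexagon bordering $e_i$, with the rib of $e_i$ numbered first. By \eqref{eq:fromA} and \eqref{eq:fromC} we have $\dot t_2=-\dot t_1=\mu\dot e_i/4$, so \eqref{eq:H} becomes
\begin{equation}\label{eq:legs}
\dot u_1+\dot u_1'=\tfrac12\mu\cosh u\;\dot e_i.
\end{equation}
Summing over the $4n$ hexagons bordering $e_i$ gives $2\dot e_i=2n\mu\cosh u\;\dot e_i$. But $n\mu\cosh u\geq\sinh u\coth t>1$, so $\dot e_i=0$. Thus every rib has stationary length.

The legs $u_1$ and $u_1'$ leave $q$ and $q'$ in the same direction along $e_i$, because $\rho$ preserves that direction. Hence $u_1'-u_1=z-x$, where $z$ is one of $z_\pm$ and $x$ is one of $x_\pm$. This gives $\dot u_1=\dot u_1'$, and both vanish by \eqref{eq:legs}. So every leg has stationary length. The segment $qq'$ cuts a hexagon into two quadrilaterals, each determined smoothly by a rib and the two legs perpendicular to it. Therefore $\dot\theta=\dot\theta'=0$ too.

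Every loop based at a crossing point of the $e_i$ is homotopic to a concatenation of paths between crossing points, each of the form leg--leg (on one side of some $e_i$) or leg--rib--leg. Its holonomy is a product of translations and rotations whose lengths and angles have zero derivative. So the holonomy representation has zero derivative along $\xi$. Since $\T_g$ is the smooth quotient of the space of Fuchsian representations by conjugation, $\xi=0$.
\end{proof}

\begin{remark}
The $c$-curves cannot always be left out of Proposition~\ref{prop:perfect}. Take $n=1$ and let $t$ vary in the construction. With $s=\coth^2t$, we have $\cosh^2(a/2)=s(s+1)/(s-1)$, which is stationary at the value $s=1+\sqrt2$ selected by \eqref{eq:L}. So the assertion in Section~3.4 of the arXiv version of \cite{FBR} that the $a$- and $b$-curves suffice fails for $n=1$. The passage from rings to closed surfaces there does not appear to account for twists along the boundary of a ring. We have not compared this point with the journal version.
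\end{remark}

\section{Every deformation shortens a systole}\label{sec:eutactic}

Let $S$ be the set of $a$- and $c$-curves, together with the $f$-curves if $n=1$. Every curve in $S$ has length $L$ on $X$, by subsection~\ref{sub:curves} and Lemma~\ref{lem:const}.

\begin{prop}\label{prop:eutactic}
If $\dot\gamma\geq0$ for every $\gamma\in S$, then $\xi=0$.
\end{prop}

\begin{proof}
Let $T=\sum_r\dot t_r$ and $U=\sum_i\dot e_i$. Sum \eqref{eq:H} over all hexagons and both orderings of their ribs. Each rib borders two hexagons, the legs cover each $e_i$ twice, and the angles around each crossing point add up to $2\pi$. We obtain $2T=2\sinh^2u\;T+\cosh u\;U$, which by \eqref{eq:u} reads
\begin{equation}\label{eq:TU}
2T=-\sinh^2t\,\cosh u\;U.
\end{equation}
Next, sum \eqref{eq:C} over all edges and signs, and \eqref{eq:A} over all ribs and signs:
\begin{equation}\label{eq:sums}
\sum\dot c=2n\kappa_2\,U,\qquad
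\sum\dot a=\kappa_1(4T+2n\mu U)=2\kappa_1\big(n\mu-\sinh^2t\,\cosh u\big)U.
\end{equation}
The first sum shows that $U\geq0$.

If $n\geq2$, then $n<\sinh^2t$ by Lemma~\ref{lem:const}, and $\mu<\coth t<\cosh u$. So the second sum shows that $U\leq0$. If $n=1$, consider an $f$-curve made of the ribs $r,r'$. On nearby surfaces, $e_i$ cuts it into two arcs homotopic to these ribs, so $f\geq2t_r+2t_{r'}$ with equality at $X$. Hence $2\dot t_r+2\dot t_{r'}=\dot f\geq0$. This gives $T\geq0$, and again $U\leq0$ by \eqref{eq:TU}.

In all cases $U=0$, so both sums in \eqref{eq:sums} vanish. Their terms are non-negative, hence zero, and Proposition~\ref{prop:perfect} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We know that $X$ has genus $E+1$ and that $\sys(X)=L$ (Theorem~\ref{thm:sys}). The growth of $L_n$ is given by Lemma~\ref{lem:const}. Work in a chart of $\T_g$ centered at $X$, and write $\ell_\gamma$ for the length function of $\gamma$. By Proposition~\ref{prop:eutactic} and the compactness of the unit sphere, there is $\delta>0$ such that $\min_{\gamma\in S}d\ell_\gamma(\xi)\leq-\delta|\xi|$ for every $\xi$. Since $S$ is finite,
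\[
\sys(X+\xi)\leq\min_{\gamma\in S}\ell_\gamma(X+\xi)\leq L-\delta|\xi|+o(|\xi|).
\]
Thus $X$ is a strict local maximum on $\T_g$, and therefore on $\M_g$.
\end{proof}

\section{The surface remembers the signed graph}\label{sec:isom}

To recover $\Gamma$, we characterize the seams by a standard application of J\o rgensen's inequality \cite{Jorgensen}. It states that if $A,B\in\mathrm{SL}(2,\mathbb R)$ generate a non-elementary discrete group, then
\[
|\tr^2A-4|+|\tr(ABA^{-1}B^{-1})-2|\geq1.
\]

\begin{thm}\label{thm:isom}
Let $n\geq2$, and let $\Gamma_1,\Gamma_2$ be finite, connected, $n$-regular signed graphs of girth greater than $w_n$. Every isometry $X(\Gamma_1)\to X(\Gamma_2)$ induces an isomorphism of signed graphs. If $n\geq3$, then an orientation-preserving isometry is determined by the induced map of graphs.
\end{thm}

\begin{proof}
Let $W$ be the group generated by the reflections in the sides of $Q\subset\HH$. Choose the universal coverings so that the tilings of both surfaces by copies of $Q$ lift to the tiling of $\HH$ given by $W$. The mirrors of $W$ are of four kinds: seam lines, $e$-lines, $f$-lines and diagonal lines.

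The loops defining the $a$-curves lift to all the bi-infinite paths that alternate between ribs and $e$-segments of length $2nu$, turning alternately left and right. The loops defining the $c$-curves lift to all the paths along $e$-lines that turn at intervals of $2nu$, always in the same direction. By Theorem~\ref{thm:sys}, the lifts of the systoles therefore form the same $W$-invariant family of lines for both surfaces. Let $W'\supset W$ be the symmetry group of this family. It contains the lifts of every isometry $X(\Gamma_1)\to X(\Gamma_2)$. It is discrete: the family is locally finite, so an element close to the identity fixes the endpoints of two chosen lines, and is trivial.

Let $\mathcal A$ be the set of axes of translations of length $\sigma$ in $W'$. It is $W'$-invariant. It contains the seam lines, since these have perpendicular mirrors at distance $\sigma/2$ from each other. No two lines of $\mathcal A$ cross. Indeed, if two crossed at an angle $\psi$, J\o rgensen's inequality would give
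\[
1\leq4\sinh^2(\sigma/2)+4\sinh^4(\sigma/2)\sin^2\psi\leq\sinh^2\sigma,
\]
whereas $\cosh\sigma<7/6$ by \eqref{eq:u} and Lemma~\ref{lem:const}.

In particular, a line of $\mathcal A$ is perpendicular to every mirror that it crosses. No common perpendicular of two sides of $Q$ meets the interior of $Q$, so the line is itself a mirror. It is not an $e$-line, because those meet diagonal lines at the angle $\pi/4$. It is not an $f$-line or a diagonal line, because those cross seam lines. So $\mathcal A$ is exactly the set of seam lines.

An isometry $X(\Gamma_1)\to X(\Gamma_2)$ thus sends seams to seams, and descends to an isometry $Y_1\to Y_2$ of the quotients. By Lemma~\ref{lem:fold}, this map sends walls to walls. It therefore sends octagons to octagons and cores to cores, and so induces a graph isomorphism. After we flip the vertices whose cores it reverses, it preserves the orientations of all axes, and hence the cyclic orders and signs.

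For the last claim, suppose that $n\geq3$ and that an isometry of $X(\Gamma_1)$ induces the identity on the graph. It then preserves every octagon of $Y_1$. The four walls of an octagon lead to four different neighbors, so every wall is preserved as well. The map of $Y_1$ is therefore the identity, and the isometry is either the identity or $\rho$.
\end{proof}

\section{Counting the local maxima}\label{sec:count}

As in \cite{FBR}, the count rests on known results about regular graphs. The enumeration and the statement on girth below are from \cite{Bol80,WorCycles}, connectivity is from \cite{WorConn}, and asymmetry is from \cite{Bol82,MW}.

\begin{thm}[Bollob\'as, McKay, Wormald]\label{thm:graphs}
Fix $n\geq3$ and $w>0$, and let $V\to\infty$ with $nV=2E$ even. The number of simple $n$-regular graphs on $\{1,\dots,V\}$ is asymptotic to
\[
\exp\Big(\frac{1-n^2}4\Big)\frac{(2E)!}{2^E\,E!\,(n!)^V}.
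\]
The proportion of them with girth greater than $w$ has a positive limit. The proportion that are connected and have no non-trivial automorphism tends to $1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $E=g-1$ and $V=2E/n$. Note that $(2E)!/(2^EE!)\geq E!$. By Theorem~\ref{thm:graphs}, there is $p_n>0$ such that, for large $g$, there are at least $p_nE!/(V!\,(n!)^V)$ non-isomorphic, connected, asymmetric, $n$-regular graphs with $E$ edges and girth greater than $w_n$.

Each of them can be signed in $\big((n-1)!\,2^{n-1}\big)^V$ ways, and each isomorphism class accounts for at most $2^V$ of these. By Theorems~\ref{thmA} and~\ref{thm:isom}, different classes give different local maxima in $\M_g$, each with systole $L_n$ and no non-trivial orientation-preserving isometry. Their number is at least
\[
p_n\frac{E!\;2^{(n-2)V}}{V!\;n^V}\geq p_n\frac{E!}{E^V}\geq p_n\exp(-E)\,E^{E-V}\geq p_n\Big(\frac{E}{\exp3}\Big)^{\left(1-\frac2n\right)E}.
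\]
Here we used $V!\,n^V\leq(2E)^V$ and $E-V=(1-2/n)E\geq E/3$. Since $\exp3<21$, the last expression exceeds $(g/21)^{(1-2/n)g}$ once $g$ is large.
\end{proof}

\end{document}
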